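\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\kk}{\Bbbk}
\newcommand{\e}{\varepsilon}
\newcommand{\m}{\mathfrak m}
\newcommand{\bq}{\mathbf q}
\newcommand{\bw}{\mathbf w}
\newcommand{\bd}{\mathbf d}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\Ext}{\operatorname{Ext}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Hopf algebras with commutative invariant components]{Prime Hopf algebras of GK-dimension one with commutative invariant components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the affine prime Hopf algebras of GK-dimension one whose fixed ring under the left winding automorphisms is commutative. They form three explicit families, and we determine all isomorphisms between their members. G. Liu treated the case in which a single character has order equal to the PI-degree and has a domain as its fixed ring. We deduce that 1) Liu's first hypothesis is redundant while his second is not, which answers a question of his, and 2) his list must be enlarged even under both hypotheses. Part of the proof gives a structure theorem in every GK-dimension.
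\end{abstract}
\maketitle

\section{Introduction}

We work over an algebraically closed field $\kk$ of characteristic $0$. Antipodes are assumed to be bijective. A \emph{character} of a Hopf algebra $H$ is an algebra map $\pi:H\to\kk$, and its left winding automorphism is $h\mapsto\pi(h_{(1)})h_{(2)}$.

\subsection{Motivation.}
The study of affine prime Hopf algebras of GK-dimension one began with Lu, Wu and Zhang \cite{LWZ}. Those of finite global dimension were classified in the work of Liu \cite{Li1}, Brown and Zhang \cite{BZ}, and Wu, Liu and Ding \cite{WLD}. Beyond finite global dimension, the strongest classification we know of is Liu's \cite[Theorem 7.1]{Li2}. It assumes that $H$ has a character $\pi$ with two properties.
\begin{itemize}
\item[(Hyp1)] The order of $\pi$ is the PI-degree of $H$.
\item[(Hyp2)] The fixed ring of the left winding automorphism of $\pi$ is a domain.
\end{itemize}
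Liu asked whether either hypothesis implies the other, possibly for a different character \cite[Question 7.18]{Li2}. Brown and Zhang proposed the problem of removing them \cite[Question 1.14]{BZ2}.

These hypotheses exclude some very simple examples. Let the Klein four-group $\langle g_1,g_2\rangle$ act by sign changes on the node $\kk[y_1,y_2]/(y_1^2-y_2^2)$. With $\Delta(y_i)=1\otimes y_i+y_i\otimes g_i$, the skew group algebra is a prime Hopf algebra of GK-dimension one. Its PI-degree is $4$, its characters have order at most $2$, and the underlying curve is reducible. This suggests working with groups of characters, and with commutative rings in place of domains.

\subsection{Setting.}
For a group $X$ of characters, the \emph{invariant component} $H^X$ is the subalgebra fixed by the left winding automorphisms of all $\pi\in X$. We make one assumption.
\begin{itemize}
\item[(Hyp)] $H^X$ is commutative for some finite group $X$ of characters.
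\end{itemize}
The group $X$ need not be abelian, and nothing is assumed about its order. For affine prime Hopf algebras of GK-dimension one, (Hyp) follows from (Hyp2) alone. It is then also an intrinsic condition: it says that the fixed ring of \emph{all} left winding automorphisms is commutative. This fixed ring is the analogue of the commutator subgroup (compare \cite{CW}), so (Hyp) may be read as ``$H$ is metabelian''.

Our main result, Theorem \ref{main}, is the following. \emph{An affine prime Hopf algebra of GK-dimension one satisfies {\rm(Hyp)} if and only if it is isomorphic to one of the Hopf algebras
\[T(\bq,t),\qquad B(\bq,\bw),\qquad D(\bq,\bd)\]
of Section 3.} Here $\bq$ is an arbitrary finite list of roots of unity different from $1$, $t$ is a positive integer, and $\bw,\bd$ are lists of nonzero integers, with one parity condition on $\bd$. We also solve the isomorphism problem.

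Liu's hypotheses hold exactly when the orders of the $q_i$ are pairwise coprime, and (Hyp2) alone already forces this (Corollary \ref{cor}). Even in that case our list contains Hopf algebras that are absent from \cite{Li2} (Remark \ref{missing}). Example \ref{ex} satisfies (Hyp1) but not (Hyp). Thus (Hyp) cannot be omitted from our theorem, and we do not solve the problem of Brown and Zhang in full.

\subsection{Strategy and organization.}
We take the bigrading by winding automorphisms from \cite{BZ}. The plan of first finding a Hopf subalgebra $\widetilde H$ that lies in an ``ideal case'' comes from \cite{WLD,Li2}. Those papers control the bigrading through the PI-degree, which we cannot do. We study instead the cotangent space of $H^X$ at the counit. Commutativity forces the relevant characters to act on it as commuting pseudo-reflections, and the associated skew derivations then determine the bigraded components. No earlier classification theorem for noncommutative Hopf algebras is used. From \cite{WLD} we need only the existence of one family.

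Section 2 contains preliminaries, and Section 3 constructs the three families. In Section 4 we find the coordinate ring of a connected algebraic group inside $H$, and in Section 5 we determine $\widetilde H$. These two sections apply in every GK-dimension (see Theorem \ref{structure}). Section 6 recovers $H$ from $\widetilde H$ in GK-dimension one. The main theorem and its consequences are in Section 7.

\section{Preliminaries}

For a subalgebra $C$ of an augmented algebra we write $C^+=C\cap\ker\e$. Our general reference is \cite{Mo}.

\subsection{Ring theory.}
An affine prime algebra of GK-dimension one is noetherian and finite over its center \cite{SW}, and its nonzero ideals have finite codimension. If it is not commutative, it therefore has only finitely many characters.

\begin{lemma}\label{unit}
Let $A,A'$ be reduced affine commutative augmented algebras with $\bigcap_\ell(A^+)^\ell=0$ and $\bigcap_\ell(A'^+)^\ell=0$. If a unit $\kappa$ of $A\otimes A'$ satisfies $(\e\otimes\id)(\kappa)=1$ and $(\id\otimes\e)(\kappa)=1$, then $\kappa=1$.
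\end{lemma}
\begin{proof}
Each algebra embeds in its localization at the augmentation ideal, so all irreducible components of its spectrum pass through the base point. By Rosenlicht's theorem \cite{Ro}, a unit on a product of two irreducible varieties is a product of units on the two factors. Hence $\kappa=1$ on every product of components.
\end{proof}

\subsection{Invariant components.}
For $\varphi\in H^*$ put
\[l_\varphi(h)=\varphi(h_{(1)})h_{(2)},\qquad r_\varphi(h)=h_{(1)}\varphi(h_{(2)}).\]
Then $l_{\varphi\psi}=l_\psi l_\varphi$, $r_{\varphi\psi}=r_\varphi r_\psi$ and $l_\varphi r_\psi=r_\psi l_\varphi$. For a finite-dimensional Hopf subalgebra $K$ of the finite dual $H^\circ$, let $K^\perp\subseteq H$ be its annihilator and let
\[H^K=\{h\in H\mid l_\varphi(h)=\varphi(1)h\text{ for all }\varphi\in K\}.\]
For $K=\kk X$ this is $H^X$.

\begin{lemma}\label{galois}
Let $C=H^K$. Then $\Delta(C)\subseteq C\otimes H$, the algebra $H$ is finitely generated projective over $C$ on each side, and $HC^+=C^+H=K^\perp$. If $C$ is commutative, then $H$ is faithfully flat over $C$, so $C$ is noetherian whenever $H$ is.
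\end{lemma}
\begin{proof}
The first claim holds because all $r_\psi$ preserve $C$. The algebra $C$ consists of the left coinvariants of the finite-dimensional Hopf algebra $\overline H=H/K^\perp$. The two Galois maps $H\otimes_CH\to\overline H\otimes H$, which send $a\otimes b$ to $\overline{a_{(1)}}\otimes a_{(2)}b$ and to $\overline{b_{(1)}}\otimes ab_{(2)}$, are surjective. By the Kreimer--Takeuchi theorem (\cite{KT}, \cite[Theorem 8.3.1]{Mo}) they are bijective, and $H$ is finitely generated projective over $C$. Tensoring them with the trivial $H$-module gives $H/HC^+\cong\overline H\cong H/C^+H$. Finally, a faithful finitely generated projective module over a commutative ring is faithfully flat.
\end{proof}

\noindent$\bullet$ \emph{Skew derivations.} For a character $\pi$ put
\[P_\pi=\{\partial\in H^*\mid\partial(ab)=\partial(a)\pi(b)+\e(a)\partial(b)\},\]
and $E_\pi=P_\pi/\kk(\pi-\e)=\Ext^1_H(\kk_\pi,\kk)$.

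\begin{lemma}\label{ext}
Let $X$ be a finite group of characters, $A=H^X$ and $\m=A^+$. Restriction is an isomorphism $\bigoplus_{\pi\in X}E_\pi\to(\m/\m^2)^*$. If $A$ is commutative, then $E_\pi=0$ for every character $\pi\notin X$.
\end{lemma}
\begin{proof}
By Lemma \ref{galois}, $H\otimes_A\kk=\bigoplus_{\pi\in X}\kk_\pi$, and $\Ext^1_H(H\otimes_A\kk,M)=\Ext^1_A(\kk,M)$ for every $H$-module $M$. Take $M=\kk$ for the first claim. If $\pi\notin X$, then $\pi^{-1}|_A\ne\e$. So for commutative $A$ these groups vanish when $M=\kk_{\pi^{-1}}$, and $E_\pi\cong\Ext^1_H(\kk,\kk_{\pi^{-1}})=0$.
\end{proof}

\noindent$\bullet$ \emph{The bigrading.} Let $X$ be a finite abelian group of characters, with dual group $\Gamma$. Let $H_{\alpha,\beta}$ be the subspace on which every $l_\pi$ acts by $\alpha(\pi)$ and every $r_\pi$ acts by $\beta(\pi)$. Put $H_\alpha=\bigoplus_\beta H_{\alpha,\beta}$, so that $H_1=A=H^X$. As in \cite[Section 2]{BZ},
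\begin{equation}\label{bigr}
\begin{gathered}
\Delta(H_{\alpha,\beta})\subseteq\bigoplus_\gamma H_{\alpha,\gamma}\otimes H_{\gamma,\beta},\qquad S(H_{\alpha,\beta})=H_{\beta^{-1},\alpha^{-1}},\\
\e(H_{\alpha,\beta})\ne0\iff\alpha=\beta.
\end{gathered}
\end{equation}
Indeed, $(r_\pi\otimes\id)\Delta=(\id\otimes l_\pi)\Delta$ and $r_\pi S=Sl_\pi^{-1}$, while $H/X^\perp=\kk^X$ has one basis vector in each bidegree $(\alpha,\alpha)$. For $h\in H_{\alpha,\alpha}$ with $\e(h)=1$ we have $1=h_{(1)}S(h_{(2)})\in H_\alpha H_{\alpha^{-1}}$. So the grading $H=\bigoplus H_\alpha$ is strong.

\begin{lemma}\label{sigma}
Suppose in addition that $A$ is commutative. There is a unique action $\sigma$ of $\Gamma$ on $A$ such that $ah=h\sigma_\alpha(a)$ for $a\in A$ and $h\in H_\alpha$. It preserves $\m$ and each $H_{1,\beta}$, and
\begin{equation}\label{weight}
\partial(\sigma_\alpha(a))=\alpha(\pi)\partial(a)\qquad(\pi\in X,\ \partial\in P_\pi,\ a\in\m).
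\end{equation}
If $H$ is prime and noetherian, then $A$ is reduced.
\end{lemma}
\begin{proof}
Each $H_\alpha$ is an invertible bimodule over the commutative ring $A$. So the left and the right multiplications form the same ring of endomorphisms of $H_\alpha$, which gives $\sigma_\alpha$. Applying $r_\pi$ to the defining identity shows that $\sigma_\alpha$ commutes with $r_\pi$. Applying $\e$ and $\partial$ to it, with $h\in H_{\alpha,\alpha}$ and $\e(h)=1$, gives $\sigma_\alpha(\m)=\m$ and \eqref{weight}. If $H$ is noetherian, the nilradical of $A$ is nilpotent and $\sigma$-stable, so it generates a nilpotent ideal of $H$.
\end{proof}

\subsection{Known examples.}\label{known}
Let $e\ge2$ and $d\ge1$ with $(e+1)d$ even. Let $\xi$ be a primitive $2e$th root of unity and $q=\xi^2$. Wu, Liu and Ding \cite[Section 4 and Proposition 6.6]{WLD} construct a Hopf algebra $D(e,d,\xi)$ that is free over $\kk[x^{\pm1}]$ with basis $g^by^c,\ g^bu_c$ $(0\le b,c<e)$. The elements $x,g$ are group-like, $x$ commutes with $g$ and $y$, and, with subscripts read modulo $e$,
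\begin{gather*}
yg=qgy,\qquad g^e=x^{ed},\qquad y^e=1-x^{ed},\\
xu_j=u_jx^{-1},\qquad u_jg=q^jx^{-2d}gu_j,\\
yu_j=(1-q^{-j-1}x^d)u_{j+1}=\xi x^du_jy,\\
u_0^2=\frac1e\,x^{-(e+1)d/2}\,\frac{1-x^{ed}}{1-x^d}\,g,\qquad u_iu_j\in x^{-(e+1)d/2}\,\kk[x^d,y]\,g,\\
\Delta(y)=1\otimes y+y\otimes g,\qquad\Delta(u_j)=\sum_{i=0}^{e-1}q^{i(j-i)}u_i\otimes x^{-id}g^iu_{j-i},\\
\e(u_j)=\delta_{j0},\qquad S(u_j)\in\kk\,x^{jd+3(1-e)d/2}g^{e-j-1}u_j.
\end{gather*}
The $\kk[x^{\pm1}]$-spans $D^+$ of the $g^by^c$ and $D^-$ of the $g^bu_c$ form a $\mathbb Z_2$-grading of the algebra by $S$-stable subcoalgebras.

\section{New examples}

Fix $\theta\ge0$ and roots of unity $\bq=(q_1,\dots,q_\theta)$ of orders $e_i\ge2$. Put $m=e_1\cdots e_\theta$. Unless stated otherwise, multi-indices $b,c$ satisfy $0\le b_i,c_i<e_i$, and $y^c$ means $y_1^{c_1}\cdots y_\theta^{c_\theta}$. For $t\ge1$ let
\[\Gamma_t=\{s=(s_0,s_1,\dots,s_\theta)\in(\kk^\times)^{\theta+1}\mid s_0^t=1,\ s_i^{e_i}=s_0\text{ for }1\le i\le\theta\}.\]
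This group has order $tm$. Let $\chi_i\in\Gamma_t$ have $s_i=q_i$ and all other coordinates $1$. All three families contain elements $g_i,y_i$ $(1\le i\le\theta)$ with
\begin{equation}\label{qls}
\begin{gathered}
g_ig_j=g_jg_i,\qquad y_iy_j=y_jy_i,\qquad y_ig_j=q_i^{\delta_{ij}}g_jy_i,\\
\Delta(g_i)=g_i\otimes g_i,\qquad\Delta(y_i)=1\otimes y_i+y_i\otimes g_i.
\end{gathered}
\end{equation}
By the quantum binomial formula, \eqref{qls} implies
\begin{equation}\label{power}
\Delta(y_i^{e_i})=1\otimes y_i^{e_i}+y_i^{e_i}\otimes g_i^{e_i}.
\end{equation}
The families extend the ``fraction versions'' of \cite[Section 4]{Li2}. The first two follow the pattern of the liftings of quantum linear spaces in \cite{AS}.

\subsection{The family $T(\bq,t)$.}
Form the skew group algebra of $\Gamma_t$ over $\kk[x,y_1,\dots,y_\theta]$, with $xs=s_0sx$ and $y_is=s_isy_i$. Put $g_i=\chi_i$. This is a Hopf algebra in which $\Gamma_t$ consists of group-likes, $x$ is primitive and \eqref{qls} holds. By \eqref{power}, the elements $y_i^{e_i}-x$ generate a Hopf ideal. We call the quotient $T(\bq,t)$. It is free over $R=\kk[x]$ with basis $sy^c$.

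\subsection{The family $B(\bq,\bw)$.}
Let $w_1,\dots,w_\theta$ be nonzero integers. The Hopf algebra $B(\bq,\bw)$ is generated by a central group-like $x^{\pm1}$ and by $g_i,y_i$, subject to \eqref{qls} and
\[g_i^{e_i}=x^{w_i},\qquad y_i^{e_i}=1-x^{w_i}.\]
Again \eqref{power} shows that the last relations generate a Hopf ideal of the evident skew group algebra. The monomials $g^by^c$ form a basis over $R=\kk[x^{\pm1}]$.

\subsection{The family $D(\bq,\bd)$.}
Let $d_1,\dots,d_\theta$ be nonzero integers such that
\begin{equation}\label{parity}
\textstyle\sum_i(e_i+1)d_i\ \text{ is even}.
\end{equation}
Choose $\xi_i$ with $\xi_i^2=q_i$ and $\xi_i^{e_i}=-1$. Let $D_i=D(e_i,2|d_i|,\xi_i)$, and write its generator $x$ as $z_i^{\operatorname{sgn}d_i}$. For $\theta\geq1$, the subspace
\[(D_1^+\otimes\dots\otimes D_\theta^+)\oplus(D_1^-\otimes\dots\otimes D_\theta^-)\]
is a Hopf subalgebra of $D_1\otimes\dots\otimes D_\theta$. Factor it by the relations $z_1=\dots=z_\theta=:z$. These are stable under simultaneous inversion of the $z_i$. So the quotient Hopf algebra is free over $\kk[z^{\pm1}]$ with basis $g^by^c,\ g^bu_c$, where $u_c=u_{c_1}\otimes\dots\otimes u_{c_\theta}$.

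Put $x=z^2$ and $R=\kk[x^{\pm1}]$, and let $D(\bq,\bd)$ be the $R$-span of this basis. By Subsection \ref{known}, the only possible odd powers of $z$ in the structure constants are $z^{-\sum(e_i+1)d_i}$ and $z^{3\sum(1-e_i)d_i}$. Both are even powers by \eqref{parity}. Hence $D(\bq,\bd)$ is a Hopf algebra.

It contains $B(\bq,(e_id_i)_i)$, and $u=u_{(0,\dots,0)}$ satisfies
\begin{equation}\label{Drel}
\begin{gathered}
xu=ux^{-1},\qquad y_iu=\xi_ix^{d_i}uy_i,\qquad ug_i=x^{-2d_i}g_iu,\\
y^cu=\Phi_c(x)u_c,\qquad u^2=p(x)g_1\cdots g_\theta,
\end{gathered}
\end{equation}
where
\[\Phi_c(x)=\prod_{i=1}^\theta\prod_{j=1}^{c_i}(1-q_i^{-j}x^{d_i}),\qquad p(x)=\frac1m\,x^{-\frac12\sum(e_i+1)d_i}\prod_{i=1}^\theta\frac{1-x^{e_id_i}}{1-x^{d_i}}.\]
These relations determine the multiplication, as one sees by inverting the nonzero elements of the central subalgebra $\kk[x+x^{-1}]$. For $\theta=0$ we let $D(\bq,\bd)$ be the group algebra of the infinite dihedral group $\langle x,u\rangle$, which also satisfies \eqref{Drel}.

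\subsection{Properties.}
Put $t=1$ for the family $B$ and $t=2$ for the family $D$. Each example is graded by $\Gamma_t\times\Gamma_t$. The elements $x$, $g_i$, $y_i$ have bidegrees $(1,1)$, $(\chi_i,\chi_i)$, $(1,\chi_i)$. In the family $T$, an element $s\in\Gamma_t$ has bidegree $(s,s)$. In the family $D$, the element $u_c$ has bidegree $(\alpha,\alpha\chi^c)$ with $\alpha=(-1,\xi_1,\dots,\xi_\theta)$. The formulas above show that \eqref{bigr} holds.

\begin{proposition}\label{examples}
Each of these Hopf algebras $H$ is affine and prime, of GK-dimension one and PI-degree $tm$, and its center lies in $R$. Its bigrading comes from a group of characters $X\cong\widehat{\Gamma_t}$ with $H^X=R[y_1,\dots,y_\theta]$. In particular $H$ satisfies {\rm(Hyp)}.
\end{proposition}
\begin{proof}
For $\pi\in\widehat{\Gamma_t}$, the map $h\mapsto\pi(\alpha)\e(h)$ $(h\in H_{\alpha,\beta})$ is a character of $H$. By \eqref{bigr} its winding automorphisms act on $H_{\alpha,\beta}$ by $\pi(\alpha)$ and $\pi(\beta)$. This proves the claims about $X$.

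Let $Z$ be $\kk[x^t]$, $\kk[x^{\pm1}]$ or $\kk[x+x^{-1}]$ in the three respective cases, and let $F$ be its fraction field. Then $Z$ is central and $H$ is a finite torsion-free $Z$-module. The algebra $F\otimes_ZH$ is a crossed product of $\Gamma_t$ over $L=F\otimes_ZH^X$. Here $L$ is an \'etale $F$-algebra of dimension $tm=|\Gamma_t|$. The $\chi_i$ have fixed ring $\kk(x)$ in $L$, so $L^{\Gamma_t}=F$. Thus $L$ is a $\Gamma_t$-Galois algebra, and $F\otimes_ZH$ is central simple over $F$ of degree $tm$. The remaining claims follow.
\end{proof}

\section{The algebraic group}

In Sections 4 and 5, $H$ is a prime noetherian Hopf algebra satisfying (Hyp), with no assumption on its GK-dimension. Put $A=H^X$, $\m=A^+$ and $I=X^\perp=H\m=\m H$. By Lemma \ref{galois}, $A$ is noetherian, so $V=\m/\m^2$ has finite dimension $N$. The group $X$ acts on $V$ through the maps $r_\pi$.

\subsection{Pseudo-reflections.}
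By Lemma \ref{ext} we can choose $\pi_i\in X$ and $\partial_i\in P_{\pi_i}$ $(1\le i\le N)$ such that the $\partial_i$ restrict to a basis of $V^*$. Let $v_1,\dots,v_N$ be the dual basis. Write $r_i=r_{\partial_i}$ and $l_i=l_{\partial_i}$. The map $r_i$ preserves $A$ and satisfies $r_i(ab)=r_i(a)r_{\pi_i}(b)+ar_i(b)$. Comparing $r_i(ab)$ with $r_i(ba)$ gives the familiar identity for skew derivations of a commutative ring:
\begin{equation}\label{comm}
r_i(a)\,(r_{\pi_i}(b)-b)=r_i(b)\,(r_{\pi_i}(a)-a)\qquad(a,b\in A).
\end{equation}

\begin{lemma}\label{refl}
The $\pi_i$ commute with each other, and there are roots of unity $q_i$ such that $r_{\pi_i}(v_j)=q_i^{\delta_{ij}}v_j$.
\end{lemma}
\begin{proof}
For $j\ne i$, take lifts $a,b\in\m$ of $v_i,v_j$. Then $r_i(a)\equiv1$ and $r_i(b)\equiv0$ modulo $\m$, so \eqref{comm} gives $r_{\pi_i}(v_j)=v_j$.

Let $V_\pi$ be the span of the $v_j$ with $\pi_j=\pi$. For $\rho\in X$ and $\partial\in P_\pi$, the functional $\partial\circ r_\rho$ agrees on $A$ with $\rho^{-1}\partial\rho\in P_{\rho^{-1}\pi\rho}$. Hence $r_\rho(V_\pi)=V_{\rho\pi\rho^{-1}}$. Since $\pi_i$ fixes $v_j$ for $j\ne i$, it commutes with $\pi_j$. Moreover $\pi_i$ preserves $V_{\pi_i}$. Either this space is $\kk v_i$, or $\pi_i=\pi_j$ for some $j\ne i$, in which case $\pi_i$ fixes $v_i$.
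\end{proof}

\begin{lemma}\label{reduce}
Let $X_0=\langle\pi_1,\dots,\pi_N\rangle$, $A_0=H^{X_0}$ and $\m_0=A_0^+$. Then $\bigcap_\ell\m_0^\ell=0$ and $A_0$ is commutative.
\end{lemma}
\begin{proof}
By Krull's intersection theorem, the ideal $\bigcap_\ell I^\ell=\bigcap_\ell\m^\ell H$ is killed on the left by an element of $1+\m$. It is therefore zero, as $H$ is prime.

The finite-dimensional algebra $H/I^\ell$ has radical $I/I^\ell$ and simple modules $\kk_\pi$ $(\pi\in X)$. Since $\Ext^1_H(\kk_\pi,\kk_\rho)\cong E_{\rho^{-1}\pi}$ vanishes unless $\pi X_0=\rho X_0$, this algebra is a direct product indexed by the left cosets $Y$ of $X_0$. The ideal $Y^\perp$ maps into the radical of the factor indexed by $Y$. Hence $\bigcap_Y(Y^\perp)^\ell\subseteq I^\ell$, and the finitely many ideals $\bigcap_\ell(Y^\perp)^\ell$ have zero intersection. One of them is zero by primeness. The maps $l_\rho$ $(\rho\in X)$ permute them transitively, so all are zero. Taking $Y=X_0$ gives $\bigcap_\ell\m_0^\ell=0$.

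By Lemma \ref{ext}, the map $\m/\m^2\to\m_0/\m_0^2$ is bijective. Thus $A_0=A+\m_0^\ell$ for every $\ell$, and all commutators in $A_0$ lie in $\bigcap_\ell\m_0^\ell=0$.
\end{proof}

\emph{From now on we replace $X$ by $X_0$.} By Lemma \ref{ext}, this abelian group is generated by all the characters $\pi$ of $H$ with $E_\pi\ne0$, so it depends only on $H$. We use its bigrading and put $\Gamma=\widehat X$. Now $\bigcap_\ell\m^\ell=0$, and $A$ is reduced by Lemma \ref{sigma}.

Let $e_i$ be the order of $q_i$, and number the indices so that $q_i\ne1$ exactly for $i\le\theta$. The group $X$ acts on $v_i$ by an element $\chi_i\in\Gamma$ with $\chi_i(\pi_j)=q_i^{\delta_{ij}}$. The elements $\chi^c=\chi_1^{c_1}\cdots\chi_\theta^{c_\theta}$ are distinct and form the subgroup
\begin{equation}\label{Lambda}
\Lambda=\{\alpha\in\Gamma\mid\alpha(\pi_i)^{e_i}=1\text{ for }1\le i\le N\}.
\end{equation}
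Choose lifts $a_i\in\m\cap H_{1,\chi_i}$ of the $v_i$. After replacing $\partial_i$ by an isotypic component for conjugation by $X$, we have $\rho^{-1}\partial_i\rho=\chi_i(\rho)\partial_i$ for $\rho\in X$. So $\partial_i$ vanishes on $H_{\alpha,\beta}$ unless $\beta=\alpha\chi_i$, and
\[r_i(H_{\alpha,\beta})\subseteq H_{\alpha,\beta\chi_i^{-1}},\qquad l_i(H_{\alpha,\beta})\subseteq H_{\alpha\chi_i,\beta}.\]

Let $\partial^c$ be a product, in any order, with $c_i$ factors $\partial_i$ for each $i\le\theta$. Then
\begin{equation}\label{pair}
\partial^c(ha^c)=\e(h)\prod_{i\le\theta}(c_i)_{q_i}!\qquad(h\in H),
\end{equation}
and the $q$-factorials are nonzero. Indeed, $r_i(I^\ell)\subseteq I^{\ell-1}$. For $c_i>0$ the Leibniz rule shows that, modulo $I^{c_1+\dots+c_\theta}$, the map $r_i$ removes one factor $a_i$ from $ha^c$ and multiplies by $1+q_i+\dots+q_i^{c_i-1}$. Iterating and applying $\e$ gives \eqref{pair}.

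\subsection{The Hopf subalgebra $R=H_{1,1}$.}

\begin{proposition}\label{group}
Keep the notation above.
\begin{itemize}
\item[(1)] For $i\le\theta$, the maps $r_i$ and $l_i$ kill $R$ and are $R$-bimodule maps.
\item[(2)] $R$ is a Hopf subalgebra. It is the coordinate ring of a connected affine algebraic group.
\item[(3)] $H_{\alpha,\beta}$ is a projective $R$-module of rank one on each side if $\beta\in\alpha\Lambda$, and is zero otherwise.
\end{itemize}
\end{proposition}
\begin{proof}
(1) For $b\in R$, put $a=r_i(b)\in H_{1,\chi_i^{-1}}$ in \eqref{comm}. We get $(q_i^{-1}-1)a^2=0$, so $a=0$ because $A$ is reduced. The same argument in the reduced commutative algebra $S(A)=\bigoplus_\alpha H_{\alpha,1}$ gives $l_i(b)=0$. The rest follows from the Leibniz rule.

(2) The ideal $\m$ has finitely many homogeneous generators, and each has a power in $R^+$. So $\m$ is nilpotent modulo $AR^+$, and the $a_i$ generate the algebra $A/AR^+$. Since $a_i^{e_i}\in R^+$ for all $i\le N$, this algebra is spanned by the $a^c$.

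Let $K\subseteq H^\circ$ be the Hopf subalgebra generated by $X$ and $\partial_1,\dots,\partial_\theta$. By (1) it kills $HR^+$, so it is finite-dimensional. The ideal $K^\perp$ is bigraded. The $a^c$ have distinct bidegrees and lie outside $K^\perp$ by \eqref{pair}. Hence they form a basis of $A/AR^+$, and $K^\perp\cap A=AR^+$. Since the grading is strong, $K^\perp=HR^+$.

Let $C=H^K$. It is a graded subalgebra with $R\subseteq C\subseteq A$. Lemma \ref{galois} gives $HC^+=HR^+$, and then $C^+=CR^+$ by faithful flatness. For $\beta\ne1$ the component $C_\beta=C\cap H_{1,\beta}$ lies in $C^+$, so $C_\beta=C_\beta R^+$. Thus $C_\beta\subseteq\bigcap_\ell\m^\ell=0$, that is, $C=R$.

It follows that $\Delta(R)\subseteq R\otimes H$. As $S(R)=R$, also $\Delta(R)\subseteq H\otimes R$, so $R$ is a Hopf subalgebra. It is commutative and noetherian, hence affine by Molnar's theorem \cite{Mol}. The corresponding group is connected because $\bigcap_\ell(R^+)^\ell=0$.

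(3) By Lemma \ref{galois}, $H$ is finitely generated projective over the domain $R$, and $HR^+=R^+H$. The ranks can therefore be read off from $H/HR^+=H\otimes_A(A/AR^+)$. This space has a bigraded filtration whose factors are copies of $H/I=\kk^X$, one shifted by each bidegree $(1,\chi^c)$.
\end{proof}

\section{The ideal case}

By \eqref{bigr} and Proposition \ref{group}(3),
\[\widetilde H=\bigoplus_{\alpha,\beta\in\Lambda}H_{\alpha,\beta}\]
is a Hopf subalgebra. The case $H=\widetilde H$ corresponds to the second ideal case of \cite{BZ,Li2}. In this section $i,j\le\theta$ unless stated otherwise.

\begin{lemma}\label{gens}
There are elements $g_i\in H_{\chi_i,\chi_i}$ and $y_i\in H_{1,\chi_i}$ that commute with $R$ and satisfy \eqref{qls}. Moreover $H_{1,\chi_i}=Ry_i$, $\partial_i(y_i)\ne0$, $g_i^{e_i}\in R$ and $0\ne y_i^{e_i}\in R$.
\end{lemma}
\begin{proof}
\emph{Claim. For $\alpha\in\Lambda$, the map $l_i$ is injective on $H_{\alpha,\alpha\chi^c}$ if $c_i\ne0$, and zero if $c_i=0$.}

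If $c_i\ne0$, apply \eqref{pair} with $h\in H_{\alpha,\alpha}$, $\e(h)=1$, and with $\partial_i$ as the first factor. It shows that $l_i$ is nonzero on this component. A nonzero map between projective modules of rank one over a domain is injective.

Next, the quantum binomial formula gives $\partial_i^{e_i}\in P_{\pi_i^{e_i}}$. This functional vanishes on $H_{\alpha,\beta}$ for $\alpha\ne\beta$, and on $R$, hence on $A$. By Lemma \ref{ext} it is a multiple of $\pi_i^{e_i}-\e$, which vanishes on $\widetilde H$ by \eqref{Lambda}. So $l_i^{e_i}=0$ on $\widetilde H$. Starting from a component with $c_i=0$, the last $e_i-1$ factors of $l_i^{e_i}$ are injective. The first factor must therefore be zero. This proves the claim.

By the claim,
\[R\oplus H_{1,\chi_i}=\{a\in A\mid l_i^2(a)=0,\ l_j(a)=0\text{ for }j\ne i\}.\]
This subspace is stable under all $r_\psi$ $(\psi\in H^*)$, so it is a right coideal. On $H_{1,\chi_i}$ we thus have $\Delta=\delta'+\delta''$, where $\delta'$ has values in $R\otimes H_{1,\chi_i}$ and $\delta''$ has values in $H_{1,\chi_i}\otimes H_{\chi_i,\chi_i}$. Comparing homogeneous parts in the coalgebra axioms shows that $\delta'$ makes $H_{1,\chi_i}$ a left Hopf module over $R$, and that
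\[(\delta'\otimes\id)\delta''=(\id\otimes\delta'')\delta'.\]
By the fundamental theorem of Hopf modules, the coinvariants form a line $\kk y_i$ and $H_{1,\chi_i}=Ry_i$. The displayed identity gives $\delta''(y_i)=y_i\otimes g_i$ for some $g_i$. Hence $\Delta(y_i)=1\otimes y_i+y_i\otimes g_i$, and $g_i$ is group-like. Since $a_i\in Ry_i$, the image of $y_i$ in $V$ is a nonzero multiple of $v_i$.

The element $y'=g_j^{-1}y_ig_j=\sigma_{\chi_j}(y_i)$ has coproduct $1\otimes y'+y'\otimes g_j^{-1}g_ig_j$. It is thus a coinvariant of $H_{1,\chi_i}$, so it is a scalar multiple of $y_i$, and $g_ig_j=g_jg_i$. By \eqref{weight} the scalar is $\chi_j(\pi_i)=q_i^{\delta_{ij}}$. As the $y_i$ lie in the commutative ring $A$, this proves \eqref{qls}.

The powers $g_i^{e_i}$ and $y_i^{e_i}$ have bidegree $(1,1)$, and $y_i^{e_i}\ne0$ because $A$ is reduced. Since $H$ is torsion-free over $R$, the element $y_i$ is regular in $H$. Finally, $R$ commutes with $y_i\in A$ and with $y_ig_i^{-1}=-S(y_i)\in S(A)$. So it commutes with $g_i$.
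\end{proof}

We may scale $y_i$ freely, and we always scale $\partial_i$ so that $\partial_i(y_i)=1$. Then $r_i(y_i)=1$. The next identity is the main tool for the rest of the proof.

\begin{lemma}\label{key}
Fix $\alpha\in\Gamma$. There are units $\mu_i\in R$ with $\e(\mu_i)=\alpha(\pi_i)$ such that, for all $\beta$ and all $h\in H_{\alpha,\beta}$,
\begin{equation}\label{keyeq}
y_ih=\mu_ihy_i,\qquad(1-q_i)\,y_i\,r_i(h)=(\mu_i-\beta(\pi_i))\,h.
\end{equation}
If all the $\mu_i$ are scalars, then $H_{\alpha,\alpha\chi^c}=y^cH_{\alpha,\alpha}$ for every $c$.
\end{lemma}
\begin{proof}
The automorphism $\sigma_\alpha$ preserves $R$ and $Ry_i$, so it multiplies $y_i$ by a unit of $R$. This unit has counit $\alpha(\pi_i)$ by \eqref{weight}, and the first identity follows. Applying $r_i$ to that identity gives
\[\beta(\pi_i)h+y_ir_i(h)=q_i\mu_ir_i(h)y_i+\mu_ih=q_iy_ir_i(h)+\mu_ih,\]
which is the second. If $\mu_i$ is a scalar and $\beta=\alpha\chi^c$, then $\mu_i-\beta(\pi_i)=\alpha(\pi_i)(1-q_i^{c_i})$. For $c_i\ne0$ we get $H_{\alpha,\beta}=y_iH_{\alpha,\beta\chi_i^{-1}}$, and the last claim follows by induction.
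\end{proof}

\begin{theorem}\label{structure}
Let $H$ be a prime noetherian Hopf algebra, of any GK-dimension, that satisfies {\rm(Hyp)}. Then $H$ is a finite module over the Hopf subalgebra $R$, which is the coordinate ring of a connected affine algebraic group. Moreover:
\begin{itemize}
\item[(1)] $R$ is central in $\widetilde H$, and $\widetilde H$ is free over $R$ with basis $g^by^c$. Here \eqref{qls} holds, $g_i^{e_i}\in R$ and $0\ne y_i^{e_i}\in R$.
\item[(2)] $H$ is strongly graded by the finite abelian group $\Gamma/\Lambda$. The components are subcoalgebras, and the identity component is $\widetilde H$.
\item[(3)] Through $\sigma$, the group $\Gamma/\Lambda$ acts faithfully on $R$ by Hopf automorphisms.
\end{itemize}
\end{theorem}
\begin{proof}
The first assertion and (2) follow from Proposition \ref{group} and \eqref{bigr}. Part (1) follows from Lemma \ref{gens} and from Lemma \ref{key} with $\alpha=1$.

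By (1), $\Lambda$ acts trivially on $R$. Conversely, suppose that $\sigma_\alpha$ is trivial on $R$. For $i\le\theta$ the element $y_i^{e_i}$ then commutes with $H_\alpha$, so $\mu_i^{e_i}=1$ and $\alpha(\pi_i)^{e_i}=1$. For $\theta<i\le N$ we have $a_i\in R$, so $\alpha(\pi_i)=1$ by \eqref{weight}. Thus $\alpha\in\Lambda$ by \eqref{Lambda}.

Finally, for $b\in R$ and $h\in H_\alpha$, part (2) gives
\[\Delta(h)\,\Delta(\sigma_\alpha b)=\Delta(b)\Delta(h)=\Delta(h)\,(\sigma_\alpha\otimes\sigma_\alpha)\Delta(b).\]
Since $1\in H_{\alpha^{-1}}H_\alpha$, the map $\sigma_\alpha$ respects $\Delta$ on $R$.
\end{proof}

\section{The remaining case}

Now let $H$ be affine and prime of GK-dimension one, and assume (Hyp). Then $R$ is $\kk[x]$ with $x$ primitive, or $\kk[x^{\pm1}]$ with $x$ group-like. Following \cite{Li2}, we call $H$ \emph{additive} or \emph{multiplicative} accordingly. By Theorem \ref{structure} and \eqref{power}, we can scale the $y_i$ so that
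\[g_i^{e_i}=1,\quad y_i^{e_i}=x\qquad\text{or}\qquad g_i^{e_i}=x^{w_i},\quad y_i^{e_i}=1-x^{w_i},\quad w_i\ne0.\]
Thus $\widetilde H$ is $T(\bq,1)$ or $B(\bq,\bw)$.

Let $t=|\Gamma/\Lambda|$, and let $\tau(\alpha)$ be the scalar by which $\sigma_\alpha$ acts on the line $R^+/(R^+)^2$. In the additive case $\sigma_\alpha(x)=\tau(\alpha)x$. In the multiplicative case $\sigma_\alpha(x)=x^{\tau(\alpha)}$ with $\tau(\alpha)=\pm1$. By Theorem \ref{structure}(3), $\ker\tau=\Lambda$.

Each $y_i^{e_i}$ spans $R^+/(R^+)^2$, and $\sigma_\alpha$ multiplies $y_i$ by a unit of counit $\alpha(\pi_i)$. So $\tau(\alpha)=\alpha(\pi_i)^{e_i}$. Hence
\[\alpha\longmapsto(\tau(\alpha),\alpha(\pi_1),\dots,\alpha(\pi_\theta))\]
is an injective homomorphism $\Gamma\to\Gamma_t$. Both groups have order $tm$, so we may identify them. The two meanings of $\chi_i$ then agree.

\subsection{Additive case.}

\begin{proposition}\label{add}
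If $H$ is additive, then $H\cong T(\bq,t)$.
\end{proposition}
\begin{proof}
The units of $R$ are scalars. So the free module $H_{\alpha,\alpha}$ has a unique generator $u_\alpha$ with $\e(u_\alpha)=1$, and Lemma \ref{key} gives $H_\alpha=Au_\alpha=u_\alpha A$. By the strong grading, $u_\alpha$ is invertible. Uniqueness now gives $u_\alpha u_\beta=u_{\alpha\beta}$ and $u_{\chi_i}=g_i$.

By \eqref{bigr}, $\Delta(u_\alpha)(u_\alpha^{-1}\otimes u_\alpha^{-1})$ is a unit of $A\otimes S(A)$. It equals $1$ by Lemma \ref{unit}, so $u_\alpha$ is group-like. Finally $xu_\alpha=\tau(\alpha)u_\alpha x$ and $y_iu_\alpha=\alpha(\pi_i)u_\alpha y_i$. Hence $H=\bigoplus_\alpha Au_\alpha$ is $T(\bq,t)$.
\end{proof}

\subsection{Multiplicative case.}
Here $t\le2$. If $t=1$, then $H=\widetilde H=B(\bq,\bw)$.

\begin{proposition}\label{mult}
If $H$ is multiplicative and $t=2$, then the numbers $d_i=w_i/e_i$ are integers satisfying \eqref{parity}. Moreover $H\cong D(\bq,\bd)$, for every choice of the $\xi_i$.
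\end{proposition}
\begin{proof}
Let $\alpha=(-1,\xi_1,\dots,\xi_\theta)\in\Gamma_2$, so that $\alpha^2=\chi_1\cdots\chi_\theta$. Let $u$ be a generator of the $R$-module $H_{\alpha,\alpha}$ with $\e(u)=1$. We first derive \eqref{Drel} and then compare coproducts.

\smallskip\noindent\emph{Step 1. Commutation rules.}
For $h\in H_\alpha$ we have $xh=hx^{-1}$. The units in Lemma \ref{key} are $\mu_i=\xi_ix^{d_i}$ for some integers $d_i$. The relation $y_i^{e_i}u=\mu_i^{e_i}uy_i^{e_i}$ reads
\[1-x^{w_i}=-x^{e_id_i}(1-x^{-w_i}),\]
so $w_i=e_id_i$. The elements $ug_i$ and $g_iu$ generate the same $R$-module and have counit $1$. Hence $ug_i=x^jg_iu$ for some integer $j$, and $g_i^{e_i}=x^{w_i}$ forces $j=-2d_i$.

\smallskip\noindent\emph{Step 2. The generators $u_c$.}
For $h\in H_{\alpha,\alpha\chi^c}$, equation \eqref{keyeq} becomes
\[(1-q_i)\,y_i\,r_i(h)=\xi_i(x^{d_i}-q_i^{c_i})\,h.\]
Using this $e_i$ times gives $(1-q_i)^{e_i}y_i^{e_i}r_i^{e_i}(h)=(1-x^{w_i})h=y_i^{e_i}h$. So $r_i$ is bijective on $H_\alpha$, and the same equation now shows that
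\[y_iH_{\alpha,\alpha\chi^c\chi_i^{-1}}=(1-q_i^{-c_i}x^{d_i})H_{\alpha,\alpha\chi^c}.\]
By induction, $y^cu=\Phi_c(x)u_c$ for a generator $u_c$ of $H_{\alpha,\alpha\chi^c}$. This also holds when some $c_i$ equal $e_i$.

\smallskip\noindent\emph{Step 3. The square of $u$.}
Put $g=g_1\cdots g_\theta$ and write $u^2=f(x)g$ with $f\in R$, $f(1)=1$. Let $c'_i=e_i-c_i$. The strong grading gives
\[Rg=H_{\alpha^2,\alpha^2}=\sum_cR\,u_cu_{c'}.\]
Write $\doteq$ for equality up to a unit of $R$. Since
\[\Phi_{c'}(x^{-1})\doteq\prod_i\prod_{j=c_i}^{e_i-1}(1-q_i^{-j}x^{d_i}),\]
Steps 1 and 2 give
\[u_cu_{c'}\doteq\frac{\prod_i(1-x^{w_i})}{\Phi_c(x)\Phi_{c'}(x^{-1})}\,fg\doteq\prod_i\frac{1-x^{d_i}}{1-q_i^{-c_i}x^{d_i}}\;fg.\]
For fixed $i$, the $e_i$ elements $1-q_i^{-c_i}x^{d_i}$ are pairwise coprime with product $1-x^{w_i}$. Summing the fractional ideals over all $c$, we get
\[R=Rf\prod_i\frac{1-x^{d_i}}{1-x^{w_i}},\qquad\text{hence}\qquad f=\frac1m\,x^j\prod_i\frac{1-x^{w_i}}{1-x^{d_i}}\]
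for some integer $j$. As $u$ commutes with $u^2$, we have $f(x^{-1})x^{-2\sum d_i}=f(x)$. This says that $2j=-\sum_i(e_i+1)d_i$. So \eqref{parity} holds and $f=p$.

\smallskip\noindent\emph{Step 4. The coproduct.}
We have shown that $H$ has the $R$-basis $g^by^c,\ g^bu_c$ and satisfies \eqref{Drel}. We may therefore identify $H$ with $D(\bq,\bd)$ as a bigraded augmented algebra. Let $\Delta'$ be the coproduct of $D(\bq,\bd)$. It agrees with $\Delta$ on $\widetilde H$ and satisfies \eqref{bigr}.

Write $1=\sum_jh_jh'_j$ with $h_j\in H_{\alpha,\beta_j}$ and $h'_j\in H_{\alpha^{-1},\beta_j^{-1}}$, and set
\[\kappa=\sum_j\Delta'(h_j)\Delta(h'_j)\in A\otimes S(A).\]
If $h\in H_\gamma$ with $\gamma\notin\Lambda$, then $h'_jh\in\widetilde H$, so
\[\kappa\Delta(h)=\sum_j\Delta'(h_j)\Delta'(h'_jh)=\Delta'(h).\]
Exchanging $\Delta$ and $\Delta'$ gives $\kappa'\in A\otimes S(A)$ with $\kappa'\Delta'(h)=\Delta(h)$ for these $h$. Then $\kappa'\kappa=\sum_j\Delta(h_jh'_j)=1$. Both $\e\otimes\id$ and $\id\otimes\e$ send $\kappa$ to $\sum_jh_jh'_j=1$. By Lemma \ref{unit}, $\kappa=1$, and therefore $\Delta=\Delta'$.
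\end{proof}

\section{Main result and consequences}

\subsection{Main result.}

\begin{theorem}\label{main}
An affine prime Hopf algebra $H$ of GK-dimension one satisfies {\rm(Hyp)} if and only if it is isomorphic to one of the following, where $\theta\ge0$ and $q_1,\dots,q_\theta$ are roots of unity of orders $e_i\ge2$:
\begin{itemize}
\item[(1)] $T(\bq,t)$, with $t\ge1$;
\item[(2)] $B(\bq,\bw)$, with $w_i\in\mathbb Z\setminus\{0\}$;
\item[(3)] $D(\bq,\bd)$, with $d_i\in\mathbb Z\setminus\{0\}$ and $\sum_i(e_i+1)d_i$ even.
\end{itemize}
Two of these are isomorphic if and only if they belong to the same family and their parameters agree up to a permutation of the indices and, in {\rm(2)} and {\rm(3)}, a simultaneous change of sign of all the $w_i$ or all the $d_i$.
\end{theorem}
\begin{proof}
The first statement follows from Proposition \ref{examples} and Section 6.

The group $X$ fixed after Lemma \ref{reduce} depends only on $H$. So do the bigrading, $R$, $t$, and the nontrivial weights $\chi_1,\dots,\chi_\theta$ of $X$ on $V$. The proof of Lemma \ref{gens} then determines the lines $\kk y_i$ and the elements $g_i$, hence also $q_i$ and $g_i^{e_i}$. In the multiplicative case $x$ is determined up to inversion. Thus the family and the parameters found in Section 6 are invariants of $H$, up to the stated changes.

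We check that for an example of Section 3 these invariants are its defining parameters. Take the group of characters $\widehat{\Gamma_t}$ of Proposition \ref{examples}. If $\theta>0$, then $V$ has basis $y_1,\dots,y_\theta$, on which $\sigma$ acts by the coordinate characters $s_1,\dots,s_\theta$ of $\Gamma_t$. If $\theta=0$, then $V$ is a line on which $\sigma$ acts by $s_0$. In both cases these characters generate $\widehat{\Gamma_t}$. By \eqref{weight} and Lemma \ref{ext}, $\widehat{\Gamma_t}$ is therefore the canonical group $X$, and we recover the given $R$, $t$, $\kk y_i$ and $g_i$.

Conversely, the stated changes amount to renumbering the $y_i$ and replacing $x$ by $x^{-1}$. By Section 6 they do not change the isomorphism class.
\end{proof}

\subsection{The hypotheses.}

\begin{corollary}\label{cor}
Let $H$ be an affine prime Hopf algebra of GK-dimension one and PI-degree $n$. The following are equivalent.
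\begin{itemize}
\item[(a)] Some character satisfies both {\rm(Hyp1)} and {\rm(Hyp2)}.
\item[(b)] Some character satisfies {\rm(Hyp2)}.
\item[(c)] For some character $\pi$, the fixed ring of $l_\pi$ is commutative.
\item[(d)] For some character $\pi$ of order $n$, the map $l_\pi$ fixes the center pointwise.
\item[(e)] $H$ occurs in Theorem \ref{main}, with $e_1,\dots,e_\theta$ pairwise coprime.
\end{itemize}
\end{corollary}
\begin{proof}
If $H$ is commutative, it is $\kk[x]$ or $\kk[x^{\pm1}]$ and all five conditions hold. So assume that it is not. Then every character has finite order.

Clearly (a) implies (b). Condition (b) implies (c), because a $\kk$-algebra domain of GK-dimension one is commutative \cite[Lemma 4.5]{GZ}.

Assume (d), and let $\overline F$ be an algebraic closure of the fraction field of the center $Z$. On $H\otimes_Z\overline F=M_n(\overline F)$, the map $l_\pi$ is conjugation by a matrix $U$ with $U^n=1$. The associated grading is strong, so no homogeneous component annihilates an eigenvector of $U$. The set of eigenvalues of $U$ is therefore stable under multiplication by $n$th roots of unity. Thus $U$ has $n$ distinct eigenvalues and a commutative centralizer, which gives (c).

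Assume (c). Then Theorem \ref{main} applies, and the canonical group $X$ lies in $\langle\pi\rangle$. So $\Lambda\cong\prod_i\mathbb Z_{e_i}$ is cyclic, which gives (e).

Assume (e). A prime $\ell$ divides at most one $e_i$. An element of $\Gamma_t$ of order dividing $\ell$ is determined by the corresponding coordinate $s_i$, or by $s_0$ if there is no such $i$. So there are at most $\ell$ such elements, and $\Gamma_t$ is cyclic. Let $\pi$ generate its dual group. By Proposition \ref{examples}, $\pi$ has order $n$ and the fixed ring $R[y_1,\dots,y_\theta]$ contains the center. This gives (d). Each $y_i^{e_i}\in R$ has a simple zero, so $\kk(x)[y_i]$ is a field of degree $e_i$ over $\kk(x)$. The degrees are pairwise coprime, so the tensor product of these fields is a field. It contains the fixed ring, which gives (a).
\end{proof}

Thus (Hyp2) implies (Hyp1), after a change of character. This answers the second part of \cite[Question 7.18]{Li2}. The first part has a negative answer, as the following variant of Liu's algebras $\Lambda(n)$ \cite[Subsection 7.4]{Li2} shows.

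\begin{example}\label{ex}
Let $H$ be generated by $g^{\pm1},y_1,y_2$ with relations
\[y_ig=-gy_i,\qquad y_1y_2=-y_2y_1,\qquad y_1^2=y_2^2=1-g^2.\]
It is a Hopf algebra with $g$ group-like and $\Delta(y_i)=1\otimes y_i+y_i\otimes g$. As an algebra it is the Clifford algebra of the form $\langle x,1-x,1-x\rangle$ over $\kk[x^{\pm1}]$, where $x=g^2$. Over $\kk(x)$ it becomes a quaternion algebra over its center $\kk(x)[gy_1y_2]$. This center is a field, because $(gy_1y_2)^2=-x(1-x)^2$ is not a square in $\kk(x)$. So $H$ is prime, of GK-dimension one and PI-degree $2$.

The characters are given by $y_i\mapsto0$, $g\mapsto\pm1$, so (Hyp1) holds. Every left winding automorphism fixes the noncommuting elements $y_1$ and $y_2$. Hence (Hyp) fails, and so does (Hyp2).
\end{example}

\subsection{Comparison with Liu's list.}

\begin{remark}\label{missing}
By Corollary \ref{cor}, the members of Theorem \ref{main} in which two of the $e_i$ have a common factor lie outside the scope of \cite{Li2}. The example of the introduction is $T((-1,-1),1)$.

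The list in \cite[Theorem 7.1]{Li2} also needs enlarging when the $e_i$ are pairwise coprime. In the notation of that paper, setting $g_i=g^{m_i}$ identifies $B(\underline m,\omega,\gamma)$ with $B(\bq,\bw)$ for $q_i=\gamma^{m_i^2}$ and $w_i=\omega e_im_i/m$. These $w_i$ are all positive.

Now let $\zeta$ be a primitive cube root of unity, and consider $B((-1,\zeta),(1,-1))$. It satisfies (Hyp1) and (Hyp2) by Corollary \ref{cor}. By Theorem \ref{main} it is not isomorphic to any $B(\underline m,\omega,\gamma)$. It is pointed, is not cocommutative and has infinitely many group-likes, so it does not belong to the other families of \cite[Section 4]{Li2} either. Corollary \ref{cor}(e) gives the complete list under Liu's hypotheses.
\end{remark}

\end{document}
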